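\documentclass[10pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}
\title{The spectrum of LEF growth functions\\ from the exponential upwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\BB}{BB}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\maketitle

\begin{abstract}
We study which functions arise as the LEF growth of a finitely generated group. We prove that every nondecreasing function between $\exp(n)$ and $\exp\exp\exp\exp(n)$ arises, up to a bounded power, and that the upper limit cannot be raised. For faster functions satisfying a regularity condition we give a necessary and sufficient criterion. The groups constructed are two-generated, residually finite and amenable. As applications, we identify the fastest possible LEF growth as the busy beaver function of $2^n$, and show that LEF growth and residual girth can be prescribed independently.
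\end{abstract}

\section{Introduction}

Every asymptotic invariant of finitely generated groups poses an inverse problem: which functions does it take as values? Two kinds of answer are familiar. For word growth, every sufficiently regular function in a certain range occurs \cite{BarErs}. For large Dehn functions of finitely presented groups, the answer is phrased in terms of the running times of Turing machines \cite{SBR}. This paper treats the inverse problem for \emph{LEF growth}, for all functions which grow at least exponentially. Both kinds of answer appear, and we find the exact point at which the first gives way to the second.

\subsection{Statement of results}

A \emph{local embedding} of a subset $F$ of a group into a group $Q$ is an injection $\pi:F\to Q$ such that $\pi(gh)=\pi(g)\pi(h)$ whenever $g,h,gh\in F$. For finite $F$, let $\mu(F)$ be the least order of a finite group into which $F$ locally embeds, or $\infty$ if there is none. Let $\Gamma$ be generated by a finite set $S$, with balls $B_S(n)$. Its \emph{LEF growth} is
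\[
\LL_\Gamma(n)=\mu\big(B_S(n)\big),
\]
and $\Gamma$ is \emph{LEF} if this is always finite. The \emph{residual girth} $\RR_\Gamma(n)$ is the least order of a finite quotient of $\Gamma$ into which $B_S(n)$ injects. Thus $\lvert B_S(n)\rvert\leq\LL_\Gamma(n)\leq\RR_\Gamma(n)$.

We write $f\approx g$ if $f$ and $g$ bound one another after a linear change of argument, and $f\sim g$ if they do so when a bounded power is also allowed. The order underlying $\approx$ is written $\preceq$ (see Definition \ref{CompDefn}). The $k$-fold iterate of $\exp$ is $\exp_k$. Let $\mathcal{C}$ be the class of two-generated residually finite groups which are (locally finite)-by-cyclic. These groups are elementary amenable.

\begin{thm}\label{MainThm}
Let $f$ be any nondecreasing function with $\exp\preceq f\preceq\exp_4$. Then there exists $\Gamma\in\mathcal{C}$ with $\LL_\Gamma\sim\RR_\Gamma\sim f$. If also $f^2\preceq f$, then $\LL_\Gamma\approx\RR_\Gamma\approx f$.
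\end{thm}

No smoothness or computability is asked of $f$.

\begin{ex}
Up to $\approx$, each of
\[
\exp(n\log\log n),\qquad \exp_2\big((\log n)^r\big),\qquad \exp_3(n^r)\qquad(r\geq1\text{ real})
\]
is an LEF growth function. There is also a group whose LEF growth oscillates between $\exp$ and $\exp_4$.
\end{ex}

The lower limit in Theorem \ref{MainThm} is forced for every group of exponential word growth. By \cite{Chou}, this includes every finitely generated elementary amenable group which is not virtually nilpotent. The upper limit is sharp too.

\begin{thm}\label{SharpThm}
Let $h$ be nondecreasing, with $\exp\preceq h$ and $h\npreceq\exp_4$. Then there is a nondecreasing $f$, with $\exp\preceq f\preceq h$, such that no finitely generated LEF group satisfies $\LL_\Gamma\sim f$.
\end{thm}

The obstruction is that a ball of radius $n$ has only exponentially many elements, so its multiplication table cannot specify an arbitrary large number. Our next result shows that for regular functions there is no other obstruction. In particular, the fact that the balls of a group fit together imposes no further condition.

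\begin{thm}\label{CriterionThm}
Let $f\geq2$ be nondecreasing, with $f(n)^{2^n}\preceq f(n)$. The following are equivalent:
\begin{itemize}
\item[(i)] $f\approx\LL_\Gamma$ for some finitely generated group $\Gamma$;
\item[(ii)] $f\approx\LL_\Gamma\approx\RR_\Gamma$ for some $\Gamma\in\mathcal{C}$;
\item[(iii)] There exist $C\in\mathbb{N}$ and finite subsets $F_n$ of groups $\Lambda_n$ such that $\lvert F_n\rvert\leq C^n$ and $f(n)\leq\mu(F_n)\leq f(Cn)$ for all $n$.
\end{itemize}
\end{thm}

Condition (iii) can be checked in terms of machines. Call $T$ a \emph{time function} if there are a deterministic Turing machine, a constant $C$, and inputs $w_n$ of length at most $C^n$, such that the machine halts on $w_n$ after exactly $T(n)$ steps. The sequence $(w_n)$ need not be computable.

\begin{thm}\label{TimeThm}
Let $f\geq2$ be nondecreasing.
\begin{itemize}
\item[(i)] Suppose $\exp_2\preceq f$ and $(\log f)^2\preceq\log f$. If $\log f\approx T$ for a time function $T$, then $f\approx\LL_\Gamma$ for some $\Gamma\in\mathcal{C}$.
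\item[(ii)] Suppose $2^f\preceq f$. Then $f\approx\LL_\Gamma$ for some finitely generated group $\Gamma$ iff $f\approx T$ for some time function $T$.
\end{itemize}
\end{thm}

For instance, (i) applies to $\exp_k$ for every $k\geq2$. We can also identify the top of the spectrum. Let $\BB(N)$ be the greatest number of steps taken by a halting two-symbol Turing machine with at most $N$ states, started on a blank tape \cite{Rado}.

\begin{thm}\label{BBThm}
Every finitely generated LEF group satisfies $\LL_\Gamma(n)\preceq\BB(2^n)$. There are a group in $\mathcal{C}$, and a finitely generated simple amenable group, for which $\LL_\Gamma(n)\approx\BB(2^n)$.
\end{thm}

Residual girth obeys no such constraint, even when the LEF growth is prescribed.

\begin{thm}\label{IndepThm}
Let $f$ be as in Theorem \ref{MainThm}, and let $h$ be any nondecreasing function with $f\preceq h$. Then there is a finitely generated residually finite amenable group with $\LL_\Gamma\sim f$ and $\RR_\Gamma\sim h$. For $f=\exp$, it may be taken in $\mathcal{C}$ and soluble of derived length at most $3$.
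\end{thm}

We do not settle whether LEF growth can be superpolynomial and subexponential. Any example would have intermediate word growth.

\subsection{Background and structure of the paper}

LEF groups were studied by Vershik and Gordon \cite{VerGor}. Residual girth was introduced in \cite{BouMcR}, and LEF growth in \cite{ArzChe} and \cite{BouStu}. Bradford \cite{Brad} showed that $\LL_\Gamma$ is polynomially bounded iff $\Gamma$ is virtually nilpotent, and realized the types $\exp(n^k)$, for $k\in\mathbb{N}$, and $\exp_2(n)$. Bradford and Dona \cite{BradDona} then obtained a continuum of types from topological full groups of minimal subshifts. Their groups have growth controlled by $\exp_2(C(\log n)^r)$, for $r\geq2$.

The closest earlier work is \cite{BradExt}, in which Bradford realizes the functions $g(n)!$, where $g$ belongs to a class of growth functions of Schreier graphs. This gives approximations to sufficiently smooth functions between $n!$ and $\exp_2(n)$. Theorem \ref{MainThm} removes the smoothness hypothesis and extends the range at both ends. Above $\exp_2$ the lower bound can no longer come from the number of points in a ball of a Schreier graph, and a different mechanism is needed.

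It is proved in \cite{Brad} that the LEF growth of $d$-generated groups has a universal upper bound, and that for $d\geq2$ no such bound is computable. Theorem \ref{BBThm} determines this bound and shows that it is attained. The same paper gives the first groups with $\LL_\Gamma\not\approx\RR_\Gamma$, answering a question from \cite{BouStu}. For the inverse problem for residual girth and residual finiteness growth, see \cite{BouSew,BradRF,Darb}.

Our groups are diagonal products in the tradition of B.H. Neumann \cite{Neum}. Placing noncommuting lamps far apart in a wreath product, and isolating one of them by a commutator, goes back to \cite{NeuNeu}. Brieussel and Zheng \cite{BriZhe} used diagonal products of such wreath products, including ones with dihedral lamps, to solve inverse problems for random walks. For lower bounds we use two ideas of Bradford: counting commuting subgroups \cite{Brad}, and exploiting subgroups with short presentations \cite{BradExt}.

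The main new step is Theorem \ref{TransferThm}. It inserts an \emph{arbitrary} partial multiplication table, of size exponential in $u$, into a ball of radius $O(u)$, in such a way that it is invisible at radii below a constant multiple of $u$. Both the cost of this insertion and the lower bound it forces are computed up to a constant factor in the exponent. It then remains to find small sets $F$ with $\mu(F)$ of prescribed size. We obtain these from finite rings, by way of Steinberg groups.

Section \ref{PrelimSect} contains background material. In Section \ref{UBSect} we define our groups and construct small finite quotients of them. In Section \ref{LBSect} we prove the matching lower bound and deduce Theorem \ref{TransferThm}. Section \ref{SetSect} provides the sets $F$. The theorems above are proved in Section \ref{ProofSect}.

\section{Preliminaries}\label{PrelimSect}

\subsection{Local embeddings and growth functions}

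Logarithms and exponentials are to base $2$. The choice of base does not affect the $\approx$-class of $\exp_k$. We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants.

\begin{defn}\label{CompDefn}
For $f,g:\mathbb{N}\to[1,\infty)$, write $f\preceq g$ if there exists $C\in\mathbb{N}$ with $f(n)\leq g(Cn)$ for all $n\geq1$. Write $f\approx g$ if $f\preceq g$ and $g\preceq f$. Write $f\sim g$ if $f\preceq g^C$ and $g\preceq f^C$ for some $C\in\mathbb{N}$.
\end{defn}

When $g$ is nondecreasing and unbounded, it suffices to check $f(n)\leq g(Cn)$ for large $n$.

\begin{rmrk}\label{PowerRmrk}
\normalfont
If $f^2\preceq f$, then $g\sim f$ implies $g\approx f$. Indeed, for each $C$ there is $C'$ with $f(n)^C\leq f(C'n)$. If $g(n)\leq f(Cn)^C$ and $f(n)\leq g(Cn)^C$ for all $n$, we get $g(n)\leq f(CC'n)$ and $f(n)^C\leq f(C'n)\leq g(CC'n)^C$.
\end{rmrk}

A local embedding of a set containing $1$ preserves $1$. It therefore preserves inverses, and the value of any word whose letters and prefixes all lie in the set. We use the following elementary facts without comment (see \cite[\S 2]{Brad}). Let $\mathcal{F}$ be $\LL$ or $\RR$. If $\Delta\leq\Gamma$ are finitely generated then $\mathcal{F}_\Delta\preceq\mathcal{F}_\Gamma$; in particular the generating set is immaterial up to $\approx$. For a direct product, generated by the union of the generating sets,
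\[
\max(\mathcal{F}_\Gamma,\mathcal{F}_\Delta)\leq\mathcal{F}_{\Gamma\times\Delta}\leq\mathcal{F}_\Gamma\mathcal{F}_\Delta .
\]

\begin{rmrk}\label{RelRmrk}
\normalfont
The partial multiplication table of $B_S(n)$ is determined by the set of words in $S^{\pm1}$ of length at most $3n$ which are trivial in $\Gamma$. Hence so is $\LL_\Gamma(n)$. If a tuple in a finite group $Q$ satisfies exactly the same relations of length at most $3n$ as $S$, then $\LL_\Gamma(n)\leq\lvert Q\rvert$.
\end{rmrk}

\begin{lem}\label{CommLem}
If $H_1,\ldots,H_M$ are pairwise commuting subgroups of a finite group $Q$, then $\lvert Q\rvert\geq\prod_i\lvert H_i:Z(H_i)\rvert$.
\end{lem}

\begin{proof}
Multiplication is a homomorphism $\prod_iH_i\to Q$. If $h_1\cdots h_M=1$, then each $h_i$ lies in the subgroup generated by the $H_j$ with $j\neq i$, so it centralizes $H_i$. Thus the kernel lies in $\prod_iZ(H_i)$.
\end{proof}

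We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and permutations act on the right. For a finite abelian group $V$, the wreath product $W\wr V$ is $W^V\rtimes V$, where $\psi^v(x)=\psi(x+v)$. We write $C_N=\mathbb{Z}/N\mathbb{Z}$, and denote its standard generator in $W\wr C_N$ by $t$.

\subsection{Steinberg groups}

Rings are associative and unital. The \emph{Steinberg group} $\St_4(R)$ has generators $x_{ij}(p)$, for $p\in R$ and distinct $i,j\in\{1,2,3,4\}$, and relations:
\begin{align*}
x_{ij}(p)x_{ij}(q)&=x_{ij}(p+q),\\
[x_{il}(p),x_{lj}(q)]&=x_{ij}(pq)\quad(i,j,l\text{ distinct}),\\
[x_{ij}(p),x_{kl}(q)]&=1\quad(j\neq k,\ i\neq l).
\end{align*}
Sending $x_{ij}(p)$ to the corresponding elementary matrix defines a homomorphism $\St_4(R)\to\GL_4(R)$.

\begin{thm}[Krsti\'c--McCool \cite{KrsMcC}]\label{KMThm}
If $R$ is a finitely presented ring, then $\St_4(R)$ is a finitely presented group.
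\end{thm}

We shall apply this only to free $\mathbb{F}_2$-algebras of finite rank.

\section{Construction of local embeddings}\label{UBSect}

\begin{defn}
A \emph{scale} is an integer $u=8^j$ with $j\geq1$. A \emph{lamp} of scale $u$ is a function $\beta:C_{8u}\to W$, where $W$ is a finite group, such that $\beta(x)^2=1$ for all $x$, and $\beta(x)$ commutes with $\beta(x+i)$ whenever $\lvert i\rvert<u$.
\end{defn}

Let $U$ be a set of scales. For each $u\in U$ let $\beta_u:C_{8u}\to W_u$ be a lamp of scale $u$. The \emph{diagonal product} of these lamps is the subgroup
\[
\Gamma=\langle t,b\rangle\leq\prod_{u\in U}(W_u\wr C_{8u})\times\prod_{N\geq2}(C_2\wr C_N).
\]
Here $t$ is the standard generator of the cyclic group in every factor. The element $b$ equals $\beta_u$ in the factor indexed by $u$, and in $C_2\wr C_N$ it is the nontrivial function supported at $0$. We put $S=\{t,b\}$ and $b_i=b^{t^i}$, so that $b_i(x)=\beta_u(x+i)$ in the factor indexed by $u$. Let $\Gamma_0=\langle b_i:i\in\mathbb{Z}\rangle$.

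\begin{lem}\label{WordLem}
A word in $S^{\pm1}$ of length at most $n$ is trivial in $\Gamma$ iff it is trivial in $C_2\wr C_{n+1}$, and in $W_u\wr C_{8u}$ for all $u\in U$ with $u\leq n$.
\end{lem}

\begin{proof}
Suppose the word is trivial in $C_2\wr C_{n+1}$. Its exponent sum in $t$ is divisible by $n+1$, so is zero. The word is therefore freely equal to a product of elements $b_i^{\pm1}$ whose indices differ by at most $n$. Distinct indices remain distinct modulo $n+1$, so each occurs an even number of times. In every $C_2\wr C_N$, and in $W_u\wr C_{8u}$ for $u>n$, these $b_i$ commute and have order dividing $2$. The word is thus trivial in all these factors. The converse is clear.
\end{proof}

\begin{propn}\label{UBProp}
The group $\Gamma$ lies in $\mathcal{C}$, has exponential word growth, and satisfies:
\[
\log\RR_\Gamma(n)\leq5n+\sum_{u\in U,\ u\leq2n}\log\lvert W_u\wr C_{8u}\rvert .
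\]
\end{propn}

\begin{proof}
By construction $\Gamma$ is residually finite and $\Gamma/\Gamma_0$ is cyclic. The elements $b_i$ with $\lvert i\rvert\leq n$ are commuting involutions outside the finitely many factors with $u\leq2n$. Hence $\Gamma_0$ is locally finite. The $2^n$ products $\prod_{i\in I}b_i$, for $I\subseteq\{1,\ldots,n\}$, taken in increasing order, are distinct and have length at most $3n$.

By Lemma \ref{WordLem}, $B_S(n)$ injects into the product of $C_2\wr C_{2n+1}$ with the factors for which $u\leq2n$. Finally $\log\lvert C_2\wr C_{2n+1}\rvert\leq5n$.
\end{proof}

We now build a lamp from a finite subset $F$ of a group. Suppose that $\lvert F\rvert\geq2$ and $\mu(F)<\infty$, and let $m$ be an integer with
\begin{equation}\label{mEqn}
16\lvert F\rvert\leq2^m\leq2^u .
\end{equation}
Choose a local embedding of $F$ into a group $G$ of order $\mu(F)$, and identify $F$ with its image. This does not change $\mu(F)$.

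Let $A=G^5\rtimes\Sym(5)$. Write $g_{(i)}$ for the copy of $g\in G$ in the $i$th coordinate, and put
\[
s_j(g)=g_{(1)}(g^{-1})_{(j)}\qquad(g\in F,\ 2\leq j\leq5).
\]
The transposition $(1\;j)$ inverts $s_j(g)$, so $s_j(g)(1\;j)$ is an involution. Let $\Phi\subseteq A$ consist of these involutions and the ten transpositions of $\Sym(5)$. Then $\lvert\Phi\rvert\leq4\lvert F\rvert+10\leq2^m$.

Let $V=\mathbb{F}_2^m$, with basis $v_1,\ldots,v_m$, and let $W=A\wr V$. Choose a surjection $\varphi:V\to\Phi$, and view it as an involution in $A^V\leq W$. Let $a_1,a_2\in A^V$ be supported at $0$, with values $(1\;2)$ and $(2\;3)$ respectively. Define $\beta:C_{8u}\to W$ by
\begin{equation}\label{LampEqn}
\beta(0)=a_1,\quad\beta(u)=a_2,\quad\beta(3u)=\varphi,\quad\beta(5u+i)=v_i\quad(1\leq i\leq m),
\end{equation}
and $\beta(x)=1$ elsewhere. The only two points at distance at most $u$ which carry noncommuting values are $0$ and $u$. In particular $\beta$ is a lamp of scale $u$. We call it the \emph{lamp of $(F,m)$}, and define its \emph{weight} to be
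\[
\omega=u\,2^m\log\mu(F).
\]
Since $\log\lvert A\rvert\leq12\log\mu(F)$, we have:
\begin{equation}\label{SizeEqn}
\log\lvert W\wr C_{8u}\rvert=\log(8u)+8u\big(m+2^m\log\lvert A\rvert\big)\leq110\,\omega .
\end{equation}

\section{Obstructions to small local embeddings}\label{LBSect}

We show that the bound (\ref{SizeEqn}) cannot be improved by more than a constant factor, whichever finite group is used. The first step is to find a short element which lives at a single point of a single factor.

\begin{lem}\label{IsolateLem}
Let $\Gamma$ be a diagonal product of lamps, and let $u\in U$. Suppose that $\beta_u(x)$ and $\beta_u(x+u)$ commute for all $x\neq0$. Then $r_u=[b,b_u]$ has length at most $5u$, and is trivial in every factor except $W_u\wr C_{8u}$. There it is the function supported at $0$ with value $[\beta_u(0),\beta_u(u)]$.
\end{lem}

\begin{proof}
The length is at most $4u+4$. If $u'<u$ is a scale then $8u'$ divides $u$, so $b_u=b$ in the factor indexed by $u'$. If $u'>u$, then $b$ and $b_u$ commute in that factor, by the definition of a lamp. They also commute in each $C_2\wr C_N$. The last assertion is the hypothesis.
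\end{proof}

Keep the notation introduced for the lamp of $(F,m)$. Let $z=[(1\;2),(2\;3)]$, which is a $3$-cycle, and let $\gamma=(1\;3\;4)$. Put
\[
\Sigma=\{\gamma\}\cup\{s_j(g):g\in F,\ 2\leq j\leq5\}\subseteq A .
\]

\begin{lem}\label{ConjLem}
Every element of $\Sigma$ is a product of at most two conjugates $z^\delta$, where each $\delta$ is a product of at most six elements of $\Phi$.
\end{lem}

\begin{proof}
Every $3$-cycle is conjugate to $z$ by a product of at most four transpositions. This deals with $\gamma$. Given $j$, choose $k,l$ so that $1,j,k,l$ are distinct, and put $h=s_k(g)$ and $y=(1\;j\;l)$. Then $h^y=g_{(j)}(g^{-1})_{(k)}$, so
\[
s_j(g)=h\,(h^y)^{-1}=(y^{-1})^{h^{-1}}\,y .
\]
Finally $h^{-1}=(1\;k)\cdot h(1\;k)$ is a product of two elements of $\Phi$.
\end{proof}

The map $g\mapsto s_2(g)$ need not be a partial homomorphism. Nevertheless $F$ can be recovered from the way the elements $s_2(g)$ act by conjugation.

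\begin{lem}\label{ForceLem}
Let $\pi$ be a local embedding of $B_\Sigma(5)\subseteq A$ into a finite group, and let $H=\langle\pi(\Sigma)\rangle$. Then $\lvert H:Z(H)\rvert\geq\mu(F)$.
\end{lem}

\begin{proof}
Let $\Sigma_0=\{\gamma\}\cup\{s_j(g):g\in F,\ 3\leq j\leq5\}$ and $K=\langle\pi(\Sigma_0)\rangle$. Each $\kappa\in\Sigma_0$ centralizes the second copy of $G$ in $A$. It also centralizes the $j$th copy for some $j\in\{3,4,5\}$, depending on $\kappa$. For this $j$, and all $g\in F$,
\[
\kappa^{s_2(g)}=\kappa^{g_{(1)}}=\kappa^{s_j(g)} .
\]
Applying $\pi$, we see that $\pi(s_2(g))$ conjugates each generator of $K$ into $K$. As $K$ is finite, it is normal in $H$. Let $\alpha(g)\in\Aut(K)$ be conjugation by $\pi(s_2(g))$.

If $g,h,gh\in F$ and $\kappa\in\Sigma_0$, then
\[
\kappa^{s_2(g)s_2(h)}=\kappa^{(gh)_{(1)}}=\kappa^{s_2(gh)} .
\]
The two outer words have length at most $5$ in $\Sigma^{\pm1}$, so the equation is preserved by $\pi$. Hence $\alpha(g)\alpha(h)=\alpha(gh)$. Since $\gamma$ moves the first coordinate, the elements $\gamma^{s_2(g)}=\gamma^{g_{(1)}}$ are distinct for distinct $g$. So are their images under $\pi$, and $\alpha$ is therefore injective.

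Thus $\alpha$ is a local embedding of $F$ into the image of $H$ in $\Aut(K)$. That image is a quotient of $H/Z(H)$.
\end{proof}

\begin{propn}\label{LBProp}
Let $\Gamma$ be a diagonal product of lamps. Suppose that for some $u\in U$, $\beta_u$ is the lamp of $(F,m)$, of weight $\omega$. Then $\log\LL_\Gamma(5000u)\geq8\omega$.
\end{propn}

\begin{proof}
For $x\in C_{8u}$ and $v\in V$, let $\iota_{x,v}$ embed $A$ in the full product of all the factors, as the copy of $A$ at the point $v$ in the copy of $W$ at the point $x$ of the factor $W\wr C_{8u}$. The images of these $8u2^m$ embeddings commute pairwise. We claim that
\begin{equation}\label{ShortEqn}
\iota_{x,v}(\Sigma)\subseteq B_S(900u)\quad\text{for all }x,v .
\end{equation}

Let $\ev:\Gamma_0\to W$ be evaluation at the point $0$ of the factor $W\wr C_{8u}$. This is a homomorphism, and $\ev(b_i)=\beta_u(i)$. By (\ref{LampEqn}), $\varphi$ is the image of an element of length at most $7u$. Every $v\in V$ is the image of a product of elements $b_{5u+i}$ with increasing indices $1\leq i\leq m$, and such a product has length at most $12u+m\leq13u$. Hence $\varphi^v$ is the image of an element of length at most $33u$.

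Conjugation by an element of $\ev^{-1}(\varphi^v)$ sends $\iota_{0,0}(a)$ to $\iota_{0,0}(a^{\varphi(v)})$, for all $a\in A$. Moreover $\varphi(v)$ ranges over all of $\Phi$. By Lemma \ref{IsolateLem}, $\iota_{0,0}(z)=r_u$ has length at most $5u$. Lemma \ref{ConjLem} now shows that each element of $\iota_{0,0}(\Sigma)$ lies in $\Gamma$ and has length at most
\[
2(5u+12\cdot33u)=802u .
\]
Conjugating by an element of $\ev^{-1}(v)$, and then by $t^{-x}$, carries $\iota_{0,0}$ to $\iota_{x,v}$. This adds at most $26u+16u$ to the length, proving (\ref{ShortEqn}).

Let $\pi:B_S(5000u)\to Q$ be a local embedding into a finite group, and put $H_{x,v}=\langle\pi(\iota_{x,v}(\Sigma))\rangle$. By (\ref{ShortEqn}) these subgroups commute pairwise, and each $\pi\circ\iota_{x,v}$ is a local embedding of $B_\Sigma(5)$. Lemmas \ref{ForceLem} and \ref{CommLem} give $\lvert Q\rvert\geq\mu(F)^{8u2^m}$.
\end{proof}

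To match the two bounds, we keep only those scales at which the weight has doubled.

\begin{lem}\label{ThinLem}
Let $\omega$ be a positive unbounded function on the scales $u\geq u_0$, where $u_0$ is a scale. Put $\Omega(n)=\max\{\omega(u):u_0\leq u\leq n\}$. There is a set $U$ of these scales such that, for all $n\geq u_0$,
\[
\sum_{u\in U,\ u\leq n}\omega(u)\leq2\Omega(n)\quad\text{and}\quad\max_{u\in U,\ u\leq n}\omega(u)\geq\Omega(n)/2 .
\]
\end{lem}

\begin{proof}
Take $U=\{u_0,u_1,\ldots\}$, where $u_{k+1}$ is the least scale greater than $u_k$ with $\omega(u_{k+1})\geq2\omega(u_k)$. If $u_k\leq n<u_{k+1}$, then the sum is at most $2\omega(u_k)$, and $\omega(u_k)\leq\Omega(n)<2\omega(u_k)$.
\end{proof}

\begin{thm}\label{TransferThm}
For each scale $u\geq u_0$, let $F_u$ be a finite subset of some group and let $m_u$ be an integer, with $\lvert F_u\rvert\geq2$, $\mu(F_u)<\infty$ and $16\lvert F_u\rvert\leq2^{m_u}\leq2^u$. Put
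\[
\omega(u)=u\,2^{m_u}\log\mu(F_u),\qquad\Omega(n)=\max\{\omega(u):u_0\leq u\leq n\}.
\]
Then there exists $\Gamma\in\mathcal{C}$ such that, for all large $n$,
\[
\Omega(n)\leq\log\LL_\Gamma(5000n)\quad\text{and}\quad\log\RR_\Gamma(n)\leq250\,\Omega(2n).
\]
\end{thm}

\begin{proof}
We have $\omega(u)\geq32u$, so $\Omega(n)\geq4n$. Let $U$ be given by Lemma \ref{ThinLem}, and let $\Gamma$ be the diagonal product of the lamps of $(F_u,m_u)$ for $u\in U$. The first inequality follows from Proposition \ref{LBProp}. By Proposition \ref{UBProp} and (\ref{SizeEqn}), $\log\RR_\Gamma(n)\leq5n+220\,\Omega(2n)$, which gives the second.
\end{proof}

\section{Small sets with large models}\label{SetSect}

Let $X$ be a finite set, and let $\mathcal{A}=\mathbb{F}_2\langle X\rangle$ be the free algebra on $X$. A \emph{program} of length $\ell\geq1$ is a sequence $p_1,\ldots,p_\ell$ in $\mathcal{A}$, each term of which lies in $X\cup\{1\}$, or is the sum or the product of two earlier terms (possibly equal).

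\begin{lem}\label{RingLem}
There is a constant $C=C(X)$ with the following property. Let $p_1,\ldots,p_\ell$ be a program, and let $R$ be a nonzero finite quotient of $\mathcal{A}$. Let $d$ be the least dimension of a quotient of $\mathcal{A}$ in which exactly the same terms $p_k$ vanish as in $R$. Then there exists $F\subseteq\GL_4(R)$ with $2\leq\lvert F\rvert\leq C\ell$ and
\[
d\leq\log\mu(F)\leq16\dim R .
\]
\end{lem}

\begin{proof}
By Theorem \ref{KMThm}, we may fix a finite presentation of $\St_4(\mathcal{A})$ whose generating set $Y$ contains all $x_{ij}(p)$ with $p\in X\cup\{1\}$. Write $g\mapsto\overline{g}$ for the natural map $\St_4(\mathcal{A})\to\GL_4(R)$. Let $F$ consist of the images of:
\begin{itemize}
\item[(a)] the identity, the elements of $Y^{\pm1}$, and all prefixes of the relators;
\item[(b)] all the elements $x_{ij}(p_k)$;
\item[(c)] all the elements $x_{il}(p)x_{lj}(q)$, for $i,j,l$ distinct, whenever the program forms a term as the product $pq$ of earlier terms $p,q$.
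\end{itemize}
The bounds on $\lvert F\rvert$ are clear, and $\mu(F)\leq\lvert\GL_4(R)\rvert\leq\lvert R\rvert^{16}$.

Let $\pi:F\to Q$ be a local embedding into a finite group. By (a), the map $y\mapsto\pi(\overline{y})$ on $Y$ extends to a homomorphism $\rho:\St_4(\mathcal{A})\to Q$. In characteristic $2$ we have
\[
x_{ij}(p+q)=x_{ij}(p)x_{ij}(q),\qquad x_{ij}(pq)=\big(x_{il}(p)x_{lj}(q)\big)^2 .
\]
By (b), (c) and induction on $k$, it follows that $\rho(x_{ij}(p_k))=\pi(\overline{x_{ij}(p_k)})$. As $\pi$ is injective, $\rho(x_{ij}(p_k))=1$ iff $p_k$ vanishes in $R$.

Put $I_{ij}=\{p\in\mathcal{A}:\rho(x_{ij}(p))=1\}$. These are additive subgroups. For distinct $i,j,l$, the commutator relation gives $I_{il}\mathcal{A}\subseteq I_{ij}$ and $\mathcal{A}I_{lj}\subseteq I_{ij}$. Hence all the $I_{ij}$ are equal to a single two-sided ideal $I$. The terms of the program which vanish in $\mathcal{A}/I$ are those which vanish in $R$, so $\dim\mathcal{A}/I\geq d$. The map $p\mapsto\rho(x_{12}(p))$ embeds the additive group of $\mathcal{A}/I$ in $Q$, so $\lvert Q\rvert\geq2^d$.
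\end{proof}

Our first family of sets has $\log\mu(F)$ prescribed up to a constant factor. It accounts for three of the four exponentials in Theorem \ref{MainThm}.

\begin{propn}\label{FrobProp}
There is a constant $C_1$ such that, for every $k\geq1$, there is a subset $F^{(k)}$ of a finite group with
\[
2\leq\lvert F^{(k)}\rvert\leq C_1\log(2k)\quad\text{and}\quad k2^k\leq\log\mu(F^{(k)})\leq64\,k2^k .
\]
\end{propn}

\begin{proof}
Let $X=\{\xi,\eta\}$. Form the skew polynomial ring in $\xi$ over $\mathbb{F}_2[\eta]/(\eta^{2^{k+1}})$, twisted by the Frobenius endomorphism, so that $\xi\eta=\eta^2\xi$. Let $R$ be its quotient by the ideal $(\xi^{k+1})$. Then $R$ has basis $\eta^i\xi^j$, for $0\leq i<2^{k+1}$ and $0\leq j\leq k$. Thus $\dim R=(k+1)2^{k+1}\leq4k2^k$. In $R$ we have:
\begin{equation}\label{FrobEqn}
\xi\eta+\eta^2\xi=0,\qquad\xi^{k+1}=0,\qquad\xi^k\eta^2=0,\qquad\xi^k\eta\neq0 .
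\end{equation}
By repeated squaring, the four left-hand sides are terms of a program of length $O(\log(2k))$.

Consider any algebra in which (\ref{FrobEqn}) holds. There
\[
\eta^{2^k}\xi^k=\xi^k\eta\neq0\quad\text{and}\quad\eta^{2^{k+1}}\xi^k=\xi^k\eta^2=0 .
\]
So $\xi^k$ is killed by a power of $\eta$, but not by $\eta^{2^k}$. It follows that the elements $\eta^i\xi^k$, for $0\leq i\leq2^k$, are linearly independent.

The same is then true of all $\eta^i\xi^j$, with $0\leq i\leq2^k$ and $0\leq j\leq k$. Indeed, given a nontrivial relation among them, let $j$ be the least exponent of $\xi$ which occurs, and multiply on the right by $\xi^{k-j}$. Since $\xi^{k+1}=0$, this yields a nontrivial relation among the $\eta^i\xi^k$. The algebra therefore has dimension at least $k2^k$, and Lemma \ref{RingLem} applies.
\end{proof}

The second family comes from Turing machines. We use Post's encoding of a machine by a monoid \cite{Post}, adding letters which record the history of the computation, as in \cite{Benn,SBR}, and a central letter which counts its steps.

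\begin{propn}\label{MachineProp}
For every deterministic one-tape Turing machine there is a constant $C_2$ with the following property. If the machine halts on the input $w$ after $T$ steps, then there is a subset $F$ of a finite group with
\[
2\leq\lvert F\rvert\leq C_2(\lvert w\rvert+1)\quad\text{and}\quad T\leq\log\mu(F)\leq16(\lvert w\rvert+2T+4)^6 .
\]
\end{propn}

\begin{proof}
Write configurations as words over $B\sqcup P$ containing exactly one letter of $P$. Here $P$ is the set of states, and $B$ is the tape alphabet together with two end markers. There is a finite set $\Theta$ of rules $\theta:l_\theta\to r_\theta$ such that each step of the machine replaces a subword $l_\theta$ by $r_\theta$. Each of $l_\theta$ and $r_\theta$ contains exactly one state letter. At most one rule applies to any configuration, and none applies to a halting one. Let $c_0,\ldots,c_T$ be the computation on $w$, and let $\theta_1,\ldots,\theta_T$ be the rules used. We may assume that $\lvert c_s\rvert\leq\lvert w\rvert+2s+3$.

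Let $\mathsf{M}$ be the monoid generated by $X=B\sqcup P\sqcup\Theta\sqcup\{\tau\}$, subject to the relations:
\[
\tau x=x\tau\quad(x\in X),\qquad\theta a=a\theta\quad(\theta\in\Theta,\ a\in B),\qquad l_\theta=\tau\theta r_\theta\quad(\theta\in\Theta).
\]
For $0\leq s\leq T$, say that a word over $X$ has \emph{type $s$} if:
\begin{itemize}
\item[(a)] its letters from $B\sqcup P$ spell $c_s$;
\item[(b)] its letters from $\Theta$ spell $\theta_1\cdots\theta_s$, and all lie to the left of the state letter;
\item[(c)] $\tau$ occurs $s$ times.
\end{itemize}

We claim that every word equal to $c_0$ in $\mathsf{M}$ has a type. The word $c_0$ has type $0$, and the commutation relations preserve type. If a word of type $s$ contains $l_\theta$, then so does $c_s$. Hence $s<T$ and $\theta=\theta_{s+1}$, and replacing $l_\theta$ by $\tau\theta r_\theta$ gives a word of type $s+1$. If a word of type $s$ contains $\tau\theta r_\theta$, then by (b) this $\theta$ is its last letter from $\Theta$, so $s\geq1$ and $\theta=\theta_s$. The position of $r_\theta$ in $c_s$ is determined by the state letter. Replacing $\tau\theta r_\theta$ by $l_\theta$ therefore gives a word of type $s-1$. This proves the claim.

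Let $D=\{y\in\mathsf{M}:c_0\in\mathsf{M}y\mathsf{M}\}$. Each element of $D$ is represented by a subword of a word of some type $s$. It can thus be written as a product of $\tau^i$ with $i\leq T$, a subword of $\theta_1\cdots\theta_T$, and a subword of $c_s$. Hence
\[
\lvert D\rvert\leq(T+1)^4(\lvert w\rvert+2T+4)^2 .
\]
We have $c_0\in D$. On the other hand $\tau c_0\notin D$. For if $c_0=y\tau c_0y'$, then $c_0=(y\tau)^kc_0(y')^k$ for all $k$, contradicting (c) when $k>T$.

The complement of $D$ spans an ideal of $\mathbb{F}_2\mathsf{M}$. Let $R$ be the quotient, of dimension $\lvert D\rvert$. There is a program of length $O(\lvert w\rvert+1)$ whose terms include $c_0$, $\tau c_0$, and the sum of the two sides of each defining relation of $\mathsf{M}$. Consider an algebra in which the same terms vanish as in $R$. There
\[
c_0=\tau^Ty,\quad\text{where }y=\theta_1\cdots\theta_Tc_T .
\]
So $\tau^Ty\neq0$ and $\tau^{T+1}y=0$, whence $y,\tau y,\ldots,\tau^Ty$ are linearly independent. Now apply Lemma \ref{RingLem}, noting that $X$ depends only on the machine.
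\end{proof}

\section{Groups of prescribed growth}\label{ProofSect}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Choose $C$ such that $2^n\leq f(Cn)$ and $f(n)\leq\exp_4(Cn)$ for all $n$. For large scales $u$ put $g(u)=\log f(\lfloor u/2C\rfloor)$. Then $g$ is nondecreasing, and for some $c>0$,
\[
cu\leq g(u)\leq\exp_3(u/2).
\]
For all large $u$ we shall find data for Theorem \ref{TransferThm} with $\omega(u)\asymp g(u)$. Let $F^{(k)}$ be as in Proposition \ref{FrobProp}, and fix $m_0$ with $2^{m_0}\geq16\lvert F^{(1)}\rvert$.

Suppose first that $g(u)\leq u2^{u+1}$. Take $F_u=F^{(1)}$, and let $m_u$ be the least integer $m\geq m_0$ with $u2^{m+1}\geq g(u)$. Then $m_u\leq u$. Since $g(u)\geq cu$, we have $\omega(u)\asymp u2^{m_u}\asymp g(u)$.

Otherwise take $m_u=u$ and $F_u=F^{(k)}$, where $k\geq1$ is maximal subject to $k2^k\leq g(u)/(u2^u)$. As $(k+1)2^{k+1}\leq4k2^k$, we again have $\omega(u)\asymp g(u)$. Moreover $k\leq\exp_2(u/2)$, so for large $u$,
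\[
16\lvert F_u\rvert\leq16C_1(2^{u/2}+1)\leq2^u .
\]

If $u$ is the largest scale not exceeding $n$, then $u>n/8$ and $\Omega(n)\asymp g(u)$. Theorem \ref{TransferThm}, with the inequality $\LL_\Gamma\leq\RR_\Gamma$, therefore gives $\Gamma\in\mathcal{C}$ with $\LL_\Gamma\sim\RR_\Gamma\sim f$. The last assertion follows from Remark \ref{PowerRmrk}.
\end{proof}

\begin{rmrk}
\normalfont
For general $f$, one cannot replace $\sim$ by $\approx$. Suppose that $\exp\preceq f$, and that $f$ is constant with prime value on intervals $[n_j,j^2n_j]$, where $n_j\to\infty$. If $\LL_\Gamma\approx f$, then $\LL_\Gamma(jn_j)$ is prime for large $j$. So $\Gamma$ is abelian, and its LEF growth is polynomial, a contradiction.
\end{rmrk}

\begin{proof}[Proof of Theorem \ref{SharpThm}]
Let $E(j,n)$ be the set of values of $\LL_\Gamma(jn)$, as $\Gamma$ ranges over nontrivial LEF groups with a generating $j$-tuple. By Remark \ref{RelRmrk} there is a constant $K_j$ with $\lvert E(j,n)\rvert\leq\exp_2(K_jn)$ for all $n$. Choose $K_j'$ so large that, for all $n$,
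\[
\exp_2(K_j'n)>j^2n+(2\log j+1)\exp_2(K_jn).
\]

Starting from $n_0=e_0=1$, we choose integers $n_j$ and $e_j$ recursively. Since $h\npreceq\exp_4$, there exists $n_j>\max(j^2n_{j-1},e_{j-1})$ with $h(n_j)>\exp_4(K_j'n_j)$. By the choice of $K_j'$, there exists an integer $e_j\in[j^2n_j,\exp_2(K_j'n_j)]$ such that
\begin{equation}\label{AvoidEqn}
\lvert e_j-\log\log v\rvert>\log j\quad\text{for all }v\in E(j,n_j).
\end{equation}
Put $N_j=\exp_2(e_j)$. The $N_j$ increase, and $\exp(j^2n_j)\leq N_j\leq h(n_j)$. Let $f(n)$ be the maximum of $2^n$ and those $N_j$ for which $n_j\leq n$. Then $f$ is nondecreasing, $\exp\preceq f\preceq h$, and $f$ has the constant value $N_j$ on $[n_j,j^2n_j]$.

Suppose that $\LL_\Gamma\sim f$. For large $j$, the number $v=\LL_\Gamma(jn_j)$ lies in $E(j,n_j)$, since a generating tuple may be padded with copies of the identity. It also satisfies
\[
v\leq f(j^2n_j)^j=N_j^{\,j}\quad\text{and}\quad N_j=f(n_j)\leq v^j .
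\]
This contradicts (\ref{AvoidEqn}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{CriterionThm}]
Clearly (ii) implies (i). Given (i), choose $C_0$ with $f(n)\leq\LL_\Gamma(C_0n)$ for all $n$. Then the sets $F_n=B_S(C_0n)$ satisfy (iii).

Assume (iii), and choose $D\in\mathbb{N}$ with $C\leq2^{D/2}$. At each large scale $u$, use the set $F_{\lfloor u/D\rfloor}$, which has at most $2^{u/2}$ elements, and take $m_u=u$. Applying the hypothesis on $f$ twice, we find $C'$ such that
\[
\log f(\lfloor u/D\rfloor)\leq\omega(u)\leq4^u\log f(Cu)\leq\log f(C'u).
\]
Theorem \ref{TransferThm} gives $\Gamma\in\mathcal{C}$ with $\LL_\Gamma\sim\RR_\Gamma\sim f$. Since $f^2\preceq f$, Remark \ref{PowerRmrk} yields (ii).
\end{proof}

In the other direction, LEF growth can be computed by exhaustive search.

\begin{lem}\label{SearchLem}
For every finitely generated LEF group $\Gamma$ there are a time function $T$ and a constant $C$ with $\LL_\Gamma(n)\leq T(n)\leq\exp(C\LL_\Gamma(n)^3)$. The machine may be taken to use two symbols.
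\end{lem}

\begin{proof}
Let $w_n$ encode the partial multiplication table of $B_S(n)$. Its length is polynomial in $\lvert B_S(n)\rvert$, which is at most $\LL_\Gamma(n)$ and at most exponential in $n$. For $N=1,2,\ldots$ the machine runs through all $N^{N^2}$ binary operations on a set of size $N$, and all injections of $B_S(n)$ into that set. It halts on finding a local embedding into a group. This happens when $N=\LL_\Gamma(n)$, and the bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TimeThm}]
For (i), choose $C$ with $\log f(n)\leq T(Cn)$ and $T(n)\leq\log f(Cn)$. Let $F_n$ be the set which Proposition \ref{MachineProp} attaches to the input $w_{Cn}$. Then $\lvert F_n\rvert$ is at most exponential in $n$, and $\mu(F_n)\geq f(n)$. As $\exp_2\preceq f$, both $\lvert w_{Cn}\rvert$ and $T(Cn)$ are at most $\log f(C'n)$ for some $C'$. So $\log\mu(F_n)$ is bounded by a polynomial in $\log f(C'n)$. As $(\log f)^2\preceq\log f$, we obtain $\mu(F_n)\leq f(C''n)$ for some $C''$. The same two hypotheses give $f(n)^{2^n}\preceq f(n)$, so Theorem \ref{CriterionThm} applies.

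For (ii), choose $C$ with $2^{f(n)}\leq f(Cn)$. Then $f(C^kn)\geq\exp_k(f(n))$ for all $k$. Hence $\exp_2\preceq f$, and $f\approx\log f$, and $\exp(Kf^3)\preceq f$ for every constant $K$. In particular $(\log f)^2\preceq\log f$. If $f\approx T$, then (i) applies. Conversely, if $f\approx\LL_\Gamma$, then the time function of Lemma \ref{SearchLem} satisfies $f\preceq T\preceq\exp(Kf^3)\preceq f$ for some $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BBThm}]
Let $\Gamma$ be a finitely generated LEF group, and take the machine and inputs of Lemma \ref{SearchLem}. There is a machine with $O(\lvert w_n\rvert+1)$ states which writes $w_n$ on a blank tape and then runs this machine. It halts after at least $\LL_\Gamma(n)$ steps. Thus $\LL_\Gamma(n)\preceq\BB(2^n)$.

Now fix a universal machine which simulates two-symbol machines step by step. Let $w_n$ encode a machine with at most $2^n$ states which halts after $\BB(2^n)$ steps. The length of $w_n$ is at most exponential in $n$. Proposition \ref{MachineProp} gives sets $F_n$ with $\lvert F_n\rvert\leq C^n$ and $\BB(2^n)\leq\log\mu(F_n)<\infty$. Apply Theorem \ref{TransferThm} with the sets $F_{\lfloor u/D\rfloor}$ and $m_u=u$, where $C\leq2^{D/2}$. We obtain $\Gamma\in\mathcal{C}$ with $\BB(2^n)\preceq\LL_\Gamma(n)$.

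Kionke and Schesler \cite{KioSch} prove that every finitely generated residually finite amenable group embeds in a finitely generated simple amenable LEF group. Let $\Delta$ be such a group containing $\Gamma$. Then $\BB(2^n)\preceq\LL_\Gamma(n)\preceq\LL_\Delta(n)\preceq\BB(2^n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IndepThm}]
It suffices to treat $f=\exp$. The general case follows on taking the direct product with a group from Theorem \ref{MainThm}.

For each scale $u$, let $p_u$ be the least odd prime with $p_u\geq h(u)^{1/u}$. Since $\exp\preceq h$, Bertrand's postulate gives $u\log p_u\asymp\log h(u)$ for large $u$. Let $W_u$ be the dihedral group of order $2p_u$, generated by involutions $a_1$ and $a_2$. Define a lamp by $\beta_u(0)=a_1$, $\beta_u(u)=a_2$, and $\beta_u(x)=1$ elsewhere. Let $U$ be given by Lemma \ref{ThinLem} for $\omega(u)=u\log p_u$, and let $\Gamma$ be the diagonal product of the lamps with $u\in U$. Then $\Gamma\in\mathcal{C}$ is soluble of derived length at most $3$. By Proposition \ref{UBProp}, $\log\RR_\Gamma(n)=O(\log h(2n))$.

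For the lower bound on $\RR_\Gamma$, fix $u\in U$. The commutator $[a_1,a_2]$ generates the rotation subgroup of $W_u$. By Lemma \ref{IsolateLem}, the conjugates of $r_u$ by powers of $t$ generate the group $M$ of all rotation-valued functions in the factor indexed by $u$. We claim that $M$ is a minimal normal subgroup of $\Gamma$.

Any nontrivial normal subgroup of $\Gamma$ inside $M$ contains some $\psi$ with $\psi(0)\neq1$. Conjugation by $b$ inverts the values at $0$ and $u$, and conjugation by $b_u$ inverts those at $-u$ and $0$. Both fix all other values. Hence $[[\psi,b],b_u]$ is supported at $0$, with value $\psi(0)^4\neq1$, and its conjugates generate $M$. This proves the claim.

A quotient of $\Gamma$ which is injective on $B_S(5u)$ does not kill $r_u$, so it is injective on $M$. Thus $\log\RR_\Gamma(5u)\geq8u\log p_u$ for all $u\in U$. By Lemma \ref{ThinLem}, we conclude that $\RR_\Gamma\sim h$.

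It remains to estimate $\LL_\Gamma$. Fix $n$, and a scale $u\in U$ with $u\leq3n$. A word of length at most $3n$ equals $b_{i_1}\cdots b_{i_s}t^j$, where $\sum_l\lvert i_{l+1}-i_l\rvert\leq3n$. In the factor indexed by $u$, its value at the point $x$ is $\prod_l\beta_u(x+i_l)$. Two indices which contribute $a_1$ and $a_2$ differ by at least $u$. So this value reduces, using only $a_1^2=a_2^2=1$, to an alternating word of length at most $3n/u+1$.

In the dihedral group of order $2q$, no nonempty alternating word of length less than $2q$ is trivial. We may therefore replace $p_u$ by $\min(p_u,\lceil3n/u\rceil+1)$ without changing the relations of length at most $3n$ in this factor. By Lemma \ref{WordLem} and Remark \ref{RelRmrk},
\[
\log\LL_\Gamma(n)\leq O(n)+\sum_{u\leq3n}O\big(u\log(3n/u+2)\big)=O(n),
\]
because the scales form a geometric progression. Since $\Gamma$ has exponential word growth, $\LL_\Gamma\approx\exp$.
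\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ArzChe} G. Arzhantseva and P.-A. Cherix, Quantifying metric approximations of discrete groups, arXiv:2008.12954.

\bibitem{BarErs} L. Bartholdi and A. Erschler, Groups of given intermediate word growth, \emph{Ann. Inst. Fourier} 64 (2014).

\bibitem{Benn} C.H. Bennett, Logical reversibility of computation, \emph{IBM J. Res. Develop.} 17 (1973).

\bibitem{BouMcR} K. Bou-Rabee and D.B. McReynolds, Asymptotic growth and least common multiples in groups, \emph{Bull. Lond. Math. Soc.} 43 (2011).

\bibitem{BouSew} K. Bou-Rabee and B. Seward, Arbitrarily large residual finiteness growth, \emph{J. Reine Angew. Math.} 710 (2016).

\bibitem{BouStu} K. Bou-Rabee and D. Studenmund, Full residual finiteness growths of nilpotent groups, \emph{Israel J. Math.} 214 (2016).

\bibitem{Brad} H. Bradford, Quantifying local embeddings into finite groups, arXiv:2104.07111.

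\bibitem{BradExt} H. Bradford, Controlling LEF growth in some group extensions, arXiv:2201.05052.

\bibitem{BradRF} H. Bradford, On the spectrum of residual finiteness growth functions, arXiv:2402.03556.

\bibitem{BradDona} H. Bradford and D. Dona, Topological full groups of minimal subshifts and quantifying local embeddings into finite groups, arXiv:2106.09145.

\bibitem{BriZhe} J. Brieussel and T. Zheng, Speed of random walks, isoperimetry and compression of finitely generated groups, \emph{Ann. of Math.} 193 (2021).

\bibitem{Chou} C. Chou, Elementary amenable groups, \emph{Illinois J. Math.} 24 (1980).

\bibitem{Darb} A. Darbinyan, A robust family of residually finite groups; spectra of residual finiteness growth, computability properties, and other applications (with an appendix by A. Darbinyan and E. Rauzy), arXiv:2508.11973.

\bibitem{KioSch} S. Kionke and E. Schesler, From telescopes to frames and simple groups, arXiv:2304.09307.

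\bibitem{KrsMcC} S. Krsti\'c and J. McCool, Presenting $\GL_n(k\langle T\rangle)$, \emph{J. Pure Appl. Algebra} 141 (1999).

\bibitem{Neum} B.H. Neumann, Some remarks on infinite groups, \emph{J. London Math. Soc.} 12 (1937).

\bibitem{NeuNeu} B.H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 34 (1959).

\bibitem{Post} E.L. Post, Recursive unsolvability of a problem of Thue, \emph{J. Symbolic Logic} 12 (1947).

\bibitem{Rado} T. Rad\'o, On non-computable functions, \emph{Bell System Tech. J.} 41 (1962).

\bibitem{SBR} M.V. Sapir, J.-C. Birget and E. Rips, Isoperimetric and isodiametric functions of groups, \emph{Ann. of Math.} 156 (2002).

\bibitem{VerGor} A.M. Vershik and E.I. Gordon, Groups that are locally embeddable in the class of finite groups, \emph{Algebra i Analiz} 9 (1997).

\end{thebibliography}

\end{document}
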